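\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[parfill]{parskip}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),topsep=0pt,itemsep=0pt}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\ta}{\tau^\alpha}
\newcommand{\tg}{\tau^\gamma}
\newcommand{\tta}{\tilde\tau^\alpha}
\newcommand{\ttg}{\tilde\tau^\gamma}

\begin{document}
\title[Generic Uniqueness with Money Burning]{Generic Uniqueness of Aggregate Stable Matching with Money Burning}
\author{Claude}
\date{Autonomous unpublished manuscript}

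\begin{abstract}
Galichon, Hsieh and Jacquet (2026) prove that a matching market cleared by waiting has a unique equilibrium when all taste shocks have nowhere vanishing densities. We remove this assumption. For arbitrary shock distributions, and for utilities outside countably many hyperplanes, the equilibrium is unique for all but countably many relative sizes of the two sides. Neither exception can be dropped. The matching is unique at every size under a condition on one side only, which is necessary in a maximal-domain sense. Finally, deferred acceptance converges geometrically at almost every size. With the update rule of Alkan and Gale and a randomly perturbed size, it reaches tolerance $\epsilon$ in $O(\log^2(1/\epsilon))$ rounds on average, uniformly over the distributions.
\end{abstract}

\maketitle

{\footnotesize\textbf{JEL Classification}: C62, C78, D58}

\section{Introduction}

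When prices cannot move, queues may clear a matching market in their place. Galichon, Hsieh and Jacquet (2026), henceforth GHJ, model this with finitely many observable types of passengers and taxis, additive taste shocks, and waiting on at most one side of each market segment. Their main result (their Theorem 2) is that the equilibrium exists and is unique if every shock distribution has a nowhere vanishing density. Under the same assumption, a deferred acceptance algorithm converges to it (their Theorem 5).

The assumption requires that every option be chosen by some agents however long the wait. It excludes bounded shocks, latent classes, unacceptable partners, and the finite samples used in simulation. This paper asks how much of uniqueness survives without it. The answer is almost all of it.

An example shows why. Take two types on each side and no shocks. Passenger type $x$ values taxi type $x$ at $2$ and the other at $1$. Taxi type $y$ values passenger type $y$ at $1$ and the other at $2$. Each passenger type has mass $1$ and each taxi type has mass $\lambda$. If $\lambda=1$, every mixture of the two perfect matchings is an equilibrium, with a wait of one unit for a favorite partner. If $\lambda\ne1$, the short side obtains its favorite partners and no other matching is an equilibrium. Multiplicity thus occurs at a jump in the response of the market to $\lambda$. We show that this is general, and that the response is monotone enough to have only countably many jumps.

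Our results come in three steps. First, we prove generic uniqueness with no restriction on the distributions (Theorem \ref{thm:main}). It follows from comparative statics in $\lambda$ that hold across all equilibria (Theorem \ref{thm:cs}). Our condition on utilities is exactly the one needed, and any countable subset of $(1,2)$ can be the set of exceptional sizes in that interval, even when all shocks have densities (Theorem \ref{thm:sharp}).

Second, we ask when there are no exceptional sizes. It suffices that, on one side of the market, a longer wait for an option in use always drives some agents out of the market. This condition has a converse, and the uniqueness theorem of GHJ is a special case (Theorem \ref{thm:exit}).

Third, we give rates. At almost every size, the distance to equilibrium is bounded by a multiple of excess demand (Theorem \ref{thm:error}), so the algorithm of GHJ converges geometrically. We also obtain worst-case and average bounds that do not depend on the distributions (Theorem \ref{thm:da}).

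\subsection*{Related literature.}

Three lines of work are close to ours. The first concerns this model, which is a limiting case of the framework of Galichon, Kominers and Weber (2019). Galichon, Hsieh and Sylvestre (2026) extend its deferred acceptance algorithm to set-valued demand and obtain existence in the presence of ties. Existence is therefore not our contribution, and we include a short proof only to cover our exact setting.

The second concerns uniqueness in large markets. For college admissions with a continuum of students, Azevedo and Leshno (2016) prove uniqueness under full support, and for almost every capacity vector under a regularity condition on the distribution. Our Theorems \ref{thm:main} and \ref{thm:exit} follow this two-part pattern. Their cutoffs leave the value of a seat unchanged, whereas waits alter utilities, and both of our sides have unobserved heterogeneity. Without shocks, generic uniqueness goes back to the nondegenerate stable allocation problems of Ba\"iou and Balinski (2002). Sandholtz and Tai (2026) show in the deterministic continuum model that uniqueness is typical and is equivalent to continuity in the masses; Theorem \ref{thm:cs}(iii) is an analogue for arbitrary shocks. Ashlagi, Kanoria and Leshno (2017) show that imbalance shrinks the core of random finite markets. Our exit property is in the spirit of the connected substitutes of Berry, Gandhi and Haile (2013).

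The third concerns algorithms. Alkan and Gale (2003) prove convergence of deferred acceptance for continuous choice functions, along with lattice and rural hospitals theorems. We use their update rule, and Lemma \ref{lem:choice} verifies their persistence and size monotonicity conditions. Averaging over a perturbed input is the smoothed analysis of Spielman and Teng (2004). Two recent preprints (arXiv:2612.20066 and arXiv:2612.23939) give polynomial-time algorithms for approximate fixed points of general $\ell_1$-nonexpansive maps. Our bounds concern deferred acceptance itself and do not use them.

Section \ref{sec:eq} treats uniqueness, Section \ref{sec:da} treats deferred acceptance, and Section \ref{sec:conc} concludes. Appendix \ref{apx:lemmas} contains the comparison lemmas on which everything rests, and Appendix \ref{apx:proofs} the proofs.

\section{Aggregate Stable Matching: the Case of Arbitrary Shocks}\label{sec:eq}

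\subsection{Definition}

The sets $\X$ of passenger types and $\Y$ of taxi types are finite, with masses $n_x>0$ and $m_y>0$. A \emph{segment} is a pair $z=xy\in\Z=\X\times\Y$. A passenger of type $x$ draws $\varepsilon\in\R^{\Y\cup\{0\}}$ from a law $\bP_x$. She obtains $\alpha_{xy}-\ta_{xy}+\varepsilon_y$ from a taxi of type $y$, and $\varepsilon_0$ from the outside option $0$, whose wait is always zero. A taxi of type $y$ draws $\eta\in\R^{\X\cup\{0\}}$ from $\bQ_y$, and obtains $\gamma_{xy}-\tg_{xy}+\eta_x$ or $\eta_0$. The laws are arbitrary Borel probability measures. A type is \emph{deterministic} if its shocks are zero.

Waits lie in $[0,\infty]$. An infinite wait closes a segment, which is needed when one side never wants a match and the other has unbounded shocks. A \emph{choice rule} assigns measurably to each shock a lottery over the options that are optimal for it. Let $D^\alpha(\ta)\subset\R_+^\Z$ be the set of aggregate passenger demands generated by choice rules at $\ta$, and define $D^\gamma(\tg)$ likewise. We write $\mu(S)=\sum_{z\in S}\mu_z$, and $|\cdot|$ for the $\ell_1$ norm.

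\begin{definition}\label{def:eq}
A \emph{state} is a tuple $(p,q,\ta,\tg)$ with $p\in D^\alpha(\ta)$, $q\in D^\gamma(\tg)$, and $\min\{\ta_z,\tg_z\}=0$ for all $z$. Its \emph{imbalance} is $|p-q|$. If $p=q=\mu$, then $(\mu,\ta,\tg)$ is an \emph{equilibrium}, or aggregate stable matching with money burning.
\end{definition}

A segment is \emph{active} if $\mu_z>0$. We say that \emph{the equilibrium is unique} if all equilibria have the same matching $\mu$ and the same waits on active segments. This determines the utility of almost every agent. With nowhere vanishing densities, the side that does not wait on a segment has positive demand for it. All segments are then active and all waits finite, so our notions coincide with those of GHJ.

Two options are \emph{tied} for a type, at given waits, if both are optimal for a positive mass of its members. Ties are unavoidable when shocks have atoms, and only some of them matter.

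\begin{definition}\label{def:reg}
A type is \emph{regular} if there are no waits $\tau$ and distinct options $j_0,\dots,j_r$, with $r\ge1$, such that $\tau_{j_0}=\tau_{j_r}=0$ and $j_{i-1},j_i$ are tied at $\tau$ for every $i$. A market is regular if all its types are.
\end{definition}

Regularity does not depend on the masses. A deterministic type with strict preferences is regular. Call a law \emph{tie-free} if the difference of any two distinct coordinates has no atom, as is the case when the law has a density.

\subsection{Existence and Generic Uniqueness}

For $\lambda>0$, \emph{market $\lambda$} is the market with passenger masses $n$ and taxi masses $\lambda m$.

\begin{theorem}\label{thm:main}
Let the laws $\bP_x$ and $\bQ_y$ be arbitrary.
\begin{enumerate}
\item An equilibrium exists.
\item The market is regular for all $(\alpha,\gamma)$ outside a countable union of hyperplanes, and for all $(\alpha,\gamma)$ if the laws are tie-free.
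\item If the market is regular, then for all $n$ and $m$, the equilibrium of market $\lambda$ is unique for all but countably many $\lambda$.
\end{enumerate}
In particular, the equilibrium is unique for Lebesgue-almost every $(\alpha,\gamma,n,m)$.
\end{theorem}

Part (iii) comes from the next result, which compares \emph{every} equilibrium of one market with \emph{every} equilibrium of another.

\begin{theorem}\label{thm:cs}
In a regular market, take $\lambda<\tilde\lambda<\hat\lambda$ and any equilibria of these three markets, marked with the corresponding accents.
\begin{enumerate}
\item If $\mu_z+\tilde\mu_z>0$, then $\tta_z\le\ta_z$ and $\ttg_z\ge\tg_z$.
\item $\tilde\mu_z\ge\min\{\mu_z,\hat\mu_z\}$ for all $z$.
\item Let $g$ select an equilibrium matching at every size. The equilibrium matching of market $\lambda$ is unique if and only if $g$ is continuous at $\lambda$.
\end{enumerate}
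\end{theorem}

As taxis become more numerous, the volume of each segment thus first rises and then falls. The reason that no support condition is needed is the following. Consider the segments on which conditions fail to improve for passengers when $\lambda$ grows. Passenger demand for this set cannot rise, while taxi demand for it rises at least in proportion to $\lambda$. The set can therefore clear in both markets only if it carries no matches.

\subsection{Size of the Exceptional Sets}

Neither regularity nor the countable exception can be removed from Theorem \ref{thm:main}(iii).

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Suppose that some passenger type is not regular. Then there are regular deterministic taxi types such that the market has a continuum of equilibrium matchings for all $m$ in a nonempty open set.
\item Let $\Lambda\subset(1,2)$ be countable. There is a market with two types on each side, in which all laws have densities, such that for $\lambda\in(1,2)$ the equilibrium matching is unique if and only if $\lambda\notin\Lambda$.
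\end{enumerate}
\end{theorem}

Part (ii) uses the following family, which will also give our lower bounds for deferred acceptance.

\begin{example}\label{ex}
Let $\X=\Y=\{1,2\}$, $n_x=2$ and $m_y=1$. Values are net of the outside option, and the draws listed are independent. A passenger of type $x$ values taxi type $x$ at $v$ and the other at $w$. For half of the passengers, $v$ has an absolutely continuous distribution function $F$ with $F(0)=0$, and $w$ is uniform on $[-2,-1]$. For the other half, $w$ is uniform on $[1,2]$ and $v-w$ is standard exponential. A taxi of type $y$ has a value uniform on $[1,2]$ for passenger type $y$, and uniform on $[3,4]$ for the other. Adding a common normal shock to all of an agent's options gives laws with densities.

If passengers wait $s$ on the diagonal segments and $0$ elsewhere, each passenger type demands
\[
d_1(s)=1-F(s)+e^{-s}\ \text{ on the diagonal},\qquad d_2(s)=1-e^{-s}\ \text{ off it}.
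\]
If taxis wait $0$ on the diagonal, they all seek a match, and a suitable off-diagonal wait in $[1,3]$ produces any desired split. Hence every $s$ with $F(s)=2-\lambda$ yields an equilibrium of market $\lambda$.
\end{example}

\subsection{Uniqueness at Every Market Size}

For a tie-free passenger law, let $s_j(U)$ be the probability of choosing option $j$ when the systematic utilities net of waiting are $U\in\R^\Y$. Let $e_y$ denote a unit vector.

\begin{definition}
A tie-free law has the \emph{exit property} if $s_y(U)>0$ implies $s_0(U-\delta e_y)>s_0(U)$, for all $U$, $y$ and $\delta>0$.
\end{definition}

The property holds whenever the support is closed under increases of $\varepsilon_0$. To see this, take a support point at which $y$ is strictly best, and raise $\varepsilon_0$ until the outside option is strictly second best and less than $\delta$ behind. Agents near the resulting point exit. This covers nowhere vanishing densities. It also covers independent uniform match shocks with an exponential reservation utility.

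\begin{theorem}\label{thm:exit}
\leavevmode
\begin{enumerate}
\item In a regular market, suppose that all passenger types, with at most one exception, have tie-free laws with the exit property. Then the equilibrium matching is unique for all masses. If all types on both sides have such laws, the equilibrium is unique.
\item Let $|\Y|\ge2$, and let $\bP$ be a tie-free law without the exit property. There is a regular market with several equilibrium matchings, in which one of two passenger types has law $\bP$ and all other types are deterministic.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{thm:main}(i), the last sentence of part (i) contains Theorem 2 of GHJ. For uniqueness of the matching, the taxi side needs only regularity.

\section{Deferred Acceptance with Arbitrary Shocks}\label{sec:da}

Throughout this section the market is regular, $N=\sum_xn_x$, and $d=|\X||\Y|$.

\subsection{Constrained Choice}

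The next lemma applies to either side, so we omit superscripts.

\begin{lemma}\label{lem:choice}
For all caps $a\in[0,\infty]^\Z$, there is a unique $p=c(a)$ for which some waits $\tau$ satisfy $p\in D(\tau)$, $p\le a$, and $p_z=a_z$ whenever $\tau_z>0$. If $\tilde a\le a$, then
\begin{equation}\label{eq:mono}
c(\tilde a)\ge\min\{c(a),\tilde a\}\qquad\text{and}\qquad|c(\tilde a)|\le|c(a)|.
\end{equation}
\end{lemma}

We say that such waits \emph{support} $c(a)$.

\subsection{An Error Bound}

Although demand may be set-valued or flat, approximate market clearing locates the equilibrium.

\begin{theorem}\label{thm:error}
For almost every $\lambda$, there is $C<\infty$ such that every state of market $\lambda$ satisfies $|p-\mu|\le C|p-q|$, where $\mu$ is the unique equilibrium matching.
\end{theorem}

\subsection{Deferred Acceptance}

We consider two ways of withdrawing rejected offers. The subtractive update is that of GHJ, and the reset update is that of Alkan and Gale (2003).

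\begin{algorithm}
In market $\lambda$, start from $a^0_{xy}=\min\{n_x,\lambda m_y\}$. Round $t\ge1$ has three phases.

\underline{Proposal}: $p^t=c^\alpha(a^{t-1})$.

\underline{Disposal}: $q^t=c^\gamma(p^t)$.

\underline{Update}: If $q^t_z=p^t_z$, set $a^t_z=a^{t-1}_z$. Otherwise set $a^t_z=a^{t-1}_z-(p^t_z-q^t_z)$ (subtractive update) or $a^t_z=q^t_z$ (reset update).
\end{algorithm}

Let $\rho_t=|p^t-q^t|$, and let $T_\epsilon$ be the number of rounds with $\rho_t>\epsilon$.

\begin{theorem}\label{thm:da}
\leavevmode
\begin{enumerate}
\item Under either update and for every $\lambda$, the sequences $p^t$ and $q^t$ converge to an equilibrium matching $\mu$. Moreover $\rho_t$ is nonincreasing and $\rho_t\le|\Y|N/t$.
\item Under either update and for almost every $\lambda$, there are $C<\infty$ and $\theta<1$ such that $|p^t-\mu|\le C\theta^t$ for all $t$.
\item Let $\lambda$ be uniform on $[1,1+\delta]$, with $0<\delta\le1$. Let $0<\epsilon<N$ and $K=\lceil\log_2(N/\epsilon)\rceil$. Under the reset update,
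\[
\mathbb E\,T_\epsilon\le\frac{2d}{\delta}K(K+1),\qquad
\mathbb E\,|p^{T_\epsilon+1}-\mu|\le\frac{4d\epsilon}{\delta}\Big(1+\ln\frac N\epsilon\Big).
\]
\item Under either update, Example \ref{ex} contains a market for which $\sup_{\lambda\in(1,2)}T_\epsilon\ge c/\epsilon$ and $\int_1^2T_\epsilon\,d\lambda\ge c\ln(1/\epsilon)$, for some $c>0$ and all small $\epsilon$. It also contains a market with a unique equilibrium matching to which convergence is not geometric.
\end{enumerate}
\end{theorem}

By part (iv), the order $1/t$ in (i) is optimal, and ``almost every'' in (ii) cannot be replaced by ``every''. The bound on $\mathbb E\,T_\epsilon$ in (iii) is within one logarithm of the best possible order in $\epsilon$. We do not know whether that logarithm can be removed.

\section{Conclusion}\label{sec:conc}

Uniqueness in the money-burning model is a generic property and does not require smooth or unbounded shocks. An applied researcher may therefore use discrete or bounded heterogeneity and still expect a single prediction.

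Quasi-linearity also plays a small role. The proofs of Theorems \ref{thm:main}(i), \ref{thm:main}(iii), \ref{thm:cs}, \ref{thm:error} and \ref{thm:da}(i)--(iii) use only that an agent's utility from a match is measurable in her shock, continuous and strictly decreasing in the wait, and tends to $-\infty$ with it. With regularity still given by Definition \ref{def:reg}, these results thus allow nonlinear and heterogeneous waiting costs.

\section*{References}
{\small
Alkan, A., and D. Gale (2003): ``Stable Schedule Matching under Revealed Preference,'' \emph{Journal of Economic Theory}, 112, 289--306.

Ashlagi, I., Y. Kanoria, and J. Leshno (2017): ``Unbalanced Random Matching Markets: The Stark Effect of Competition,'' \emph{Journal of Political Economy}, 125, 69--98.

Azevedo, E., and J. Leshno (2016): ``A Supply and Demand Framework for Two-Sided Matching Markets,'' \emph{Journal of Political Economy}, 124, 1235--1268.

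Ba\"iou, M., and M. Balinski (2002): ``The Stable Allocation (or Ordinal Transportation) Problem,'' \emph{Mathematics of Operations Research}, 27, 485--503; erratum in the same volume.

Berry, S., A. Gandhi, and P. Haile (2013): ``Connected Substitutes and Invertibility of Demand,'' \emph{Econometrica}, 81, 2087--2111.

``Computing Fixed Points of $\ell_1$-Contractions in Polynomial Time'' (2026): arXiv:2612.23939.

Galichon, A., Y.-W. Hsieh, and A. Jacquet (2026): ``Aggregate Stable Matching with Money Burning,'' arXiv preprint, May 2026.

Galichon, A., Y.-W. Hsieh, and M. Sylvestre (2026): ``Monotone Comparative Statics under Dual Submodularity, with an Application to Aggregate Deferred Acceptance,'' arXiv:2304.12171, version of October 2026.

Galichon, A., S. Kominers, and S. Weber (2019): ``Costly Concessions: An Empirical Framework for Matching with Imperfectly Transferable Utility,'' \emph{Journal of Political Economy}, 127, 2875--2925.

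``Polynomial-Time Fixed-Point Computation in Every Fixed $\ell_p$ Norm'' (2026): arXiv:2612.20066.

Sandholtz, W., and A. Tai (2026): ``Continuity of Stable Marriage Correspondences,'' arXiv:2610.17460.

Spielman, D., and S.-H. Teng (2004): ``Smoothed Analysis of Algorithms: Why the Simplex Algorithm Usually Takes Polynomial Time,'' \emph{Journal of the ACM}, 51, 385--463.
\par}

\appendix

\section{Comparison Lemmas}\label{apx:lemmas}

We write $w_j(\tau)$ for an agent's utility from option $j$ at waits $\tau$, suppressing her shock. An optimal option always has finite utility, since the outside option does.

\begin{lemma}\label{lem:closed}
The correspondences $D^\alpha$ and $D^\gamma$ have nonempty convex values. Their graphs are closed, jointly in waits, utilities and masses.
\end{lemma}

\begin{proof}
The first assertion is clear. Fix a type with law $\bP$, a convergent sequence of waits and utilities, and corresponding choice rules $\pi^k$. A subsequence converges weakly in $L^2(\bP)$ to a lottery-valued map $\pi$, and the choice probabilities converge to those of $\pi$. Let $B_j$ be the set of shocks for which $j$ is not optimal in the limit. At each point of $B_j$ we have $\pi^k_j=0$ for large $k$. Dominated convergence gives $\int_{B_j}\pi_j\,d\bP=0$, so $\pi$ agrees almost everywhere with a choice rule for the limit.
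\end{proof}

Since $[0,\infty]^\Z$ is compact, a limit of equilibrium matchings is therefore an equilibrium matching of the limit market.

\begin{lemma}\label{lem:type}
Let $\mu$ and $\tilde\mu$ be demands of one regular type, with the same mass, at waits $\tau$ and $\tilde\tau$. Partition the options other than $0$ into $S$ and $S^c$, and suppose that
\begin{equation}\label{eq:adm}
j\in S,\ \tau_j>0\ \Longrightarrow\ \tilde\mu_j\le\mu_j;\qquad
j\in S^c,\ \tilde\tau_j>0\ \Longrightarrow\ \mu_j\le\tilde\mu_j.
\end{equation}
Then $\tilde\mu(S)\le\mu(S)$ and $\mu(S^c)\le\tilde\mu(S^c)$.
\end{lemma}

\begin{proof}
Let each agent make her two choices independently, given her shock. Draw an arc $j\to k$ if a positive mass chooses $j$ at $\tau$ and $k$ at $\tilde\tau$. Let $R$ be the set of options reachable, by paths of length zero or more, from $\{0\}\cup\{j\in S^c:\tilde\tau_j=0\}$.

We claim that $\tau_k>0$ for all $k\in S\cap R$. Otherwise there is a path of distinct options $j_0\to\dots\to j_r$ with $j_0\notin S$, $j_r\in S$, and $\tilde\tau_{j_0}=\tau_{j_r}=0$. Suppose that $\tilde\tau_{j_i}\le\tau_{j_i}$, which holds for $i=0$. For the agents on the next arc,
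\begin{equation}\label{eq:chain}
w_{j_{i+1}}(\tilde\tau)\ge w_{j_i}(\tilde\tau)\ge w_{j_i}(\tau)\ge w_{j_{i+1}}(\tau),
\end{equation}
so $\tilde\tau_{j_{i+1}}\le\tau_{j_{i+1}}$. By induction this holds along the whole path, and it holds with equality at $j_r$ because $\tau_{j_r}=0$. Equality at $j_{i+1}$ forces equality throughout \eqref{eq:chain}. Then $\tilde\tau_{j_i}=\tau_{j_i}$, and $j_i,j_{i+1}$ are tied at $\tau$. Going backwards along the path, we find $\tau_{j_0}=0$ and a chain of ties, contrary to regularity.

Let $V$ be the complement of $R$; it does not contain $0$. No arc leaves $R$, so $\tilde\mu(V)\le\mu(V)$. Put $\Delta=\tilde\mu-\mu$. By the claim and \eqref{eq:adm}, $\Delta\le0$ on $S\cap R$. On $V\setminus S$ we have $\tilde\tau_j>0$, so $\Delta\ge0$. Hence
\[
\Delta(S)=\Delta(V)+\Delta(S\cap R)-\Delta(V\setminus S)\le0.
\]
The second inequality follows by exchanging the two demands and the two sets, which leaves \eqref{eq:adm} unchanged.
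\end{proof}

For $S\subset\Z$, let $S_x$ and $S_y$ be the segments of $S$ that involve $x$ and $y$, and let $S^c=\Z\setminus S$.

\begin{lemma}\label{lem:states}
In a regular market, let $(p,q,\ta,\tg)$ be a state of market $\lambda$ and $(\tilde p,\tilde q,\tta,\ttg)$ a state of market $\kappa\lambda$, with $\kappa\ge1$. Let $S$ be the set of segments $z$ satisfying neither of
\[
\text{\rm(a)}\quad\ta_z>0\text{ and }\tilde p_z>p_z,\qquad\qquad
\text{\rm(b)}\quad\ttg_z>0\text{ and }\tilde q_z<\kappa q_z.
\]
\begin{enumerate}
\item For all $x$ and $y$, $\tilde p(S_x)\le p(S_x)$ and $\kappa q(S_y)\le\tilde q(S_y)$. The reverse inequalities hold with $S^c$ in place of $S$.
\item If $\kappa>1$ and the two imbalances sum to at most $\rho$, then every segment satisfies {\rm(a)}, {\rm(b)}, or
\[
\text{\rm(c)}\quad\max\{p_z,q_z,\tilde p_z,\tilde q_z\}\le\frac{\kappa\rho}{\kappa-1}.
\]
\item If $\kappa=1$ and the second state is an equilibrium with matching $\mu$, then $|p|\le|\mu|+|p-q|$. All equilibrium matchings of a market have the same row and column sums.
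\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $z\in S$ and $\ta_z>0$, then $\tilde p_z\le p_z$ because (a) fails. If $z\notin S$ and $\tta_z>0$, then $\ttg_z=0$, so (a) holds and $p_z\le\tilde p_z$. This is \eqref{eq:adm} for each passenger type. In the same way,
\begin{equation}\label{eq:taxi}
z\in S,\ \ttg_z>0\ \Longrightarrow\ \kappa q_z\le\tilde q_z;\qquad
z\notin S,\ \tg_z>0\ \Longrightarrow\ \tilde q_z\le\kappa q_z.
\end{equation}
Both $\tilde q$ and $\kappa q$ are taxi demands in market $\kappa\lambda$, and \eqref{eq:taxi} is \eqref{eq:adm} for this pair, taken in that order. Lemma \ref{lem:type} gives (i).

(ii) Let $\tilde\rho=|\tilde p-\tilde q|$. Summing (i) over types,
\[
\kappa q(S)\le\tilde q(S)\le\tilde p(S)+\tilde\rho\le p(S)+\tilde\rho\le q(S)+\rho.
\]
Thus $q(S)\le\rho/(\kappa-1)$, and each of the four sums over $S$ is at most $q(S)+\rho\le\kappa\rho/(\kappa-1)$.

(iii) By (i), $p(S^c)\le\mu(S^c)$ and $p(S)\le q(S)+|p-q|\le\mu(S)+|p-q|$. Adding gives the first assertion. For two equilibria, the passenger and taxi inequalities in (i) sum to opposite inequalities, both on $S$ and on $S^c$. All of them are therefore equalities.
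\end{proof}

For two equilibria of different markets we may take $\rho=0$, and (c) then says that $z$ is inactive in both.

\section{Proofs}\label{apx:proofs}

We begin with Theorem \ref{thm:cs}, whose proof does not use Theorem \ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:cs}}

(i) Let $\kappa=\tilde\lambda/\lambda$ and $B=\{z:\tta_z>\ta_z\}$. Suppose that $k\in B$ is optimal for a passenger at $\tta$. Each of her options $j\notin B$, including $0$, satisfies
\[
w_k(\ta)>w_k(\tta)\ge w_j(\tta)\ge w_j(\ta).
\]
She therefore also chooses in $B$ at $\ta$, and so $\tilde\mu(B)\le\mu(B)$. On $B$ we have $\ttg_z=0$, so (b) fails. By Lemma \ref{lem:states}(ii), each segment of $B$ is inactive in both equilibria or has $\tilde\mu_z>\mu_z$. Hence all are inactive in both.

For $B=\{z:\ttg_z<\tg_z\}$, the same argument gives $\kappa\mu(B)\le\tilde\mu(B)$. Now (a) fails on $B$, so each segment of $B$ is inactive in both equilibria or has $\tilde\mu_z<\kappa\mu_z$. Again all are inactive in both.

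(ii) Suppose that $\tilde\mu_z<\mu_z$, where $z=xy$. Then (b) holds for markets $\lambda$ and $\tilde\lambda$, so $\tta_z=0$. Now compare markets $\tilde\lambda$ and $\hat\lambda$. On any segment $z'$ with $\hat\tau^\alpha_{z'}>0$, (b) fails, and either (a) or (c) gives $\tilde\mu_{z'}\le\hat\mu_{z'}$. So \eqref{eq:adm} holds for type $x$, the demands $\tilde\mu$ and $\hat\mu$, and $S=\{z\}$. Lemma \ref{lem:type} gives $\hat\mu_z\le\tilde\mu_z$.

(iii) Uniqueness implies continuity by Lemma \ref{lem:closed}. Conversely, let $g$ be continuous at $\lambda$, and let $\mu$ be an equilibrium matching there. By (ii), $\mu_z\ge\min\{g_z(\lambda-h),g_z(\lambda+h)\}$ for small $h>0$, so $\mu\ge g(\lambda)$. The totals agree by Lemma \ref{lem:states}(iii), so $\mu=g(\lambda)$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

(i) Identify $[-\infty,\infty]$ with $[-1,1]$ by an increasing homeomorphism, and let $\tau(u)$ be the vector corresponding to $u\in[-1,1]^\Z$. Let $\Pi$ be the projection onto this cube, and put $\Phi(u)=D^\alpha(\tau(u)^+)-D^\gamma(\tau(u)^-)$. The values of $\Phi$ lie in a fixed box. By Lemma \ref{lem:closed} and Kakutani's theorem, the correspondence $(u,e)\mapsto\{\Pi(u+e)\}\times\Phi(u)$ has a fixed point. If $e_z>0$ there, then $u_z=1$. Passengers then face an infinite wait on $z$ and demand nothing, so $e_z\le0$, a contradiction. Symmetrically, $e_z<0$ is impossible. Thus $e=0$, which gives an equilibrium.

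(ii) Consider a chain as in Definition \ref{def:reg} for passenger type $x$, and put $\alpha_{x0}=0$. The tie between $j_{i-1}$ and $j_i$ makes $(\alpha_{xj_{i-1}}-\tau_{j_{i-1}})-(\alpha_{xj_i}-\tau_{j_i})$ an atom of $\varepsilon_{j_i}-\varepsilon_{j_{i-1}}$. Summing over $i$ shows that $\alpha_{xj_0}-\alpha_{xj_r}$ is a finite sum of such atoms. There are countably many such sums, and none if the law is tie-free. Taxis are treated in the same way.

(iii) Fix a segment $z$ and a rational $v$. At most two markets have equilibria with $\mu_z$ strictly on both sides of $v$. Indeed, given three such markets, the high values in the outer two and the low value in the middle one would contradict Theorem \ref{thm:cs}(ii). Similarly, by Theorem \ref{thm:cs}(i), at most one market has equilibria in which $z$ is active and $\ta_z$ lies strictly on both sides of $v$. The same holds for $\tg_z$. Every market with a non-unique equilibrium falls under one of these cases for some $z$ and $v$.

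For the last assertion, consider the triples formed by a parameter $(\alpha,\gamma,n,m)$ and two of its equilibria. They form a closed set by Lemma \ref{lem:closed}. It is an open condition that the two differ in the matching, or in a wait on a segment active in both. The set of parameters with a non-unique equilibrium is thus the projection of a $\sigma$-compact set, and so is Borel. It is null by (ii), (iii) and Fubini's theorem, with polar coordinates for $m$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}

(i) Let $\tau$ and $j_0,\dots,j_r$ violate regularity for type $x$, with $r$ minimal. Then $j_1,\dots,j_{r-1}$ have positive waits. Set the waits of $x$ for all taxi types outside the chain to $\infty$, which preserves the ties. Set all waits of the other passenger types to $\infty$.

Let $\bar\mu$ be the demand of $x$ when agents randomize uniformly over their optimal options. For all small $\xi\in\R^r$, we obtain another demand at these waits by shifting, for each $i$, a mass $\xi_i$ of tied agents from $j_{i-1}$ to $j_i$.

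Let taxis be deterministic, with $\gamma_{xy}=1$ for $y$ in the chain and all other entries equal to $-1$. These types are regular. A taxi type $y\in\{j_0,j_r\}$ receives any mass $m_y>n_x$ and waits $1$ for $x$, so it is indifferent between matching and not. All other taxi waits are zero, so all taxis of an intermediate type choose $x$. We have an equilibrium as soon as
\[
\bar\mu_{j_i}+\xi_i-\xi_{i+1}=m_{j_i}\qquad(1\le i<r).
\]
When each $m_{j_i}$ is close to $\bar\mu_{j_i}>0$, this system has an interval of small solutions, parametrized by $\xi_1$. The demands for $j_0$ and $j_r$ vary along it, and at least one of these two options is a taxi type.

(ii) List $\Lambda$ as $\lambda_1,\lambda_2,\dots$, and put $H(u)=u+\sum_k2^{-k}\mathbf 1\{u>2-\lambda_k\}$ for $u\in(0,1)$. In Example \ref{ex}, let $F$ be the distribution function of $H$ evaluated at a uniform draw. Since $H(u')-H(u)\ge u'-u$ for $u'>u$, the function $F$ is Lipschitz and $F(H(u))=u$. So $s=H(2-\lambda)$ selects an equilibrium for each $\lambda\in(1,2)$. Its matching, which has off-diagonal entries $1-e^{-s}$, is discontinuous exactly on $\Lambda$. Theorem \ref{thm:cs}(iii) concludes.\qed

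\subsection{Proof of Theorem \ref{thm:exit}}

(i) Call a passenger type \emph{good} if its law is tie-free and has the exit property. Take two equilibria of the same market, and the set $S$ of Lemma \ref{lem:states} with $\kappa=1$. In the rows of good types, add to $S$ the segments with $\tta_z>\ta_z$ and remove those with $\tta_z<\ta_z$. Added segments have $\ttg_z=0$ and removed segments have $\tg_z=0$, so \eqref{eq:taxi} still holds. Therefore $\mu(S)\le\tilde\mu(S)$. The row of the exceptional type, if there is one, is unchanged and satisfies $\tilde\mu(S_x)\le\mu(S_x)$.

In a good row, $\tta\ge\ta$ on $S$ and $\tta\le\ta$ off $S$, and optimal choices are almost surely unique. So almost nobody enters $S$ when the waits change from $\ta$ to $\tta$. Since $\mu(S)\le\tilde\mu(S)$, almost nobody in a good row leaves $S$ either.

Suppose that $x$ is good, $\mu_{xy}>0$, and $\tta_{xy}>\ta_{xy}+\delta$ for some $\delta>0$. By the exit property, a positive mass chooses $y$ at $\ta$ and exits when the wait for $y$ alone rises by $\delta$. (If some waits are infinite, apply the property with large finite waits in their place. The agents it provides behave in the same way when those options are closed.) At $\tta$, these agents strictly prefer the outside option to every option in $S$. They leave $S$, a contradiction.

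Thus, in a good row, $\tta\le\ta$ on the segments active under $\mu$. Symmetrically, $\ta\le\tta$ on those active under $\tilde\mu$. Almost every passenger of the row therefore has the same utility in both equilibria, and her choice at $\ta$ remains optimal at $\tta$. As her optimal choice is unique, the row and its waits on active segments are the same in both equilibria. The exceptional row is determined by the column sums, by Lemma \ref{lem:states}(iii). If all types on both sides have tie-free laws with the exit property, the same argument also determines the taxis' waits.

(ii) Take $U$, $y_1$ and $\delta$ for which the exit property fails, a support point at which $y_1$ is strictly best, and $y_2\ne y_1$. Raise $U_{y_2}$, if necessary, until $y_1$ leads $y_2$ at that point by a positive amount less than $\delta$. The set of agents who exit when $U_{y_1}$ falls by $\delta$ can only shrink, so it remains null. Agents near the support point now leave $y_1$. Hence $p=(s_y(U))_{y\in\Y}$ and $\tilde p=(s_y(U-\delta e_{y_1}))_{y\in\Y}$ differ and have the same sum.

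Give type $x_1$ the law $\bP$, mass $1$ and utilities $U$. Give the deterministic type $x_2$ mass $|\Y|-|p|$, utility $1$ for $y_1$, and distinct utilities above $1$ for the other taxi types. Each taxi type is deterministic with mass $1$. Type $y_1$ values $(x_1,x_2)$ at $(1,2)$, and the others value them at $(2,1)$. This market is regular.

Set $\tg_z=\gamma_z-1$ for all $z$, and $\ta_{x_2y}=\alpha_{x_2y}-1$ for all $y$. The taxis and type $x_2$ then all want to match and are indifferent among partners. Let the waits of $x_1$ be either $0$ or $\delta e_{y_1}$. In both cases no segment has waiting on both sides. So the matchings with rows $(p,\mathbf 1-p)$ and $(\tilde p,\mathbf 1-\tilde p)$ are both equilibria.\qed

\subsection{Proof of Lemma \ref{lem:choice}}

Replace infinite caps by a number larger than every mass. Repeat the Kakutani argument with waits in $[0,\infty]^\Z$ and $\Phi=D-a$. At the fixed point, $p_z>a_z$ would force an infinite wait and hence $p_z=0$, which is impossible. Also $p_z<a_z$ forces $\tau_z=0$. This proves existence.

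Let $(p,\tau)$ and $(\tilde p,\tilde\tau)$ be any solutions for caps $a\ge\tilde a$. If $\tau_z>0$, then $p_z=a_z\ge\tilde p_z$. So the first half of \eqref{eq:adm} holds for every $S$, and $S=\Z$ gives $|\tilde p|\le|p|$. If $\tilde p_z<\tilde a_z$, then $\tilde\tau_z=0$. In that case $S=\Z\setminus\{z\}$ satisfies \eqref{eq:adm}, and Lemma \ref{lem:type} gives $p_z\le\tilde p_z$. This proves \eqref{eq:mono} for any pair of solutions. Taking $\tilde a=a$ gives uniqueness.\qed

\subsection{Proof of Theorem \ref{thm:error}}

Select an equilibrium $(g(\lambda),\ta(\lambda),\tg(\lambda))$ for each $\lambda$. By Theorem \ref{thm:cs}(ii), each $g_z$ is monotone on each of two intervals partitioning $(0,\infty)$, so it is differentiable almost everywhere. Let $\lambda_z\in[0,\infty]$ be the infimum of the sizes at which $g_z>0$ and $\tg_z>0$. Below $\lambda_z$, we have $\tg_z=0$ whenever $z$ is active. Above $\lambda_z$, Theorem \ref{thm:cs}(i) gives $\tg_z>0$, and hence $\ta_z=0$.

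Fix $\lambda$, different from every $\lambda_z$, at which $g$ is differentiable. The matching $\mu=g(\lambda)$ is unique by Theorem \ref{thm:cs}(iii). Consider a state $(p,q,\sigma^\alpha,\sigma^\gamma)$ with imbalance $\rho$. The case $\rho=0$ follows from uniqueness. Since $|p-\mu|\le2N$, it suffices to treat small $\rho>0$. All thresholds and implied constants below are independent of the state.

Let $z$ be active, and put $\kappa=1+4\rho/\mu_z$. For small $\rho$,
\[
\frac{\kappa\rho}{\kappa-1}=\frac{\mu_z}4+\rho<\min\{g_z(\lambda/\kappa),g_z(\kappa\lambda)\},
\]
and $\lambda_z\notin[\lambda/\kappa,\kappa\lambda]$. Apply Lemma \ref{lem:states}(ii) twice: an upper comparison of the state with the equilibrium at $\kappa\lambda$, and a lower comparison of the equilibrium at $\lambda/\kappa$ with the state. Alternative (c) fails at $z$ in both.

If $\lambda<\lambda_z$, then (b) fails in the upper comparison. So $\sigma^\alpha_z>0$ and $p_z<g_z(\kappa\lambda)$. Then $\sigma^\gamma_z=0$, so (b) also fails in the lower comparison, and $p_z>g_z(\lambda/\kappa)$.

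If $\lambda>\lambda_z$, then (a) fails in the lower comparison. So $\sigma^\gamma_z>0$ and $q_z<\kappa g_z(\lambda/\kappa)$. Then $\sigma^\alpha_z=0$, so (a) also fails in the upper comparison, and $q_z>g_z(\kappa\lambda)/\kappa$.

In both cases, differentiability gives $|p_z-\mu_z|=O(\rho)$. Finally, by Lemma \ref{lem:states}(iii), the total of $p$ over inactive segments is at most $\rho+\sum_{z\text{ active}}|p_z-\mu_z|=O(\rho)$.\qed

\subsection{Proof of Theorem \ref{thm:da}}

Both updates satisfy $q^t\le a^t\le a^{t-1}-(p^t-q^t)$. By \eqref{eq:mono},
\begin{equation}\label{eq:keep}
p^{t+1}\ge\min\{p^t,a^t\}\ge q^t\qquad\text{and}\qquad|p^{t+1}|\le|p^t|.
\end{equation}
Let $A_t$ be the set of segments with a rejection in some round up to $t$. The first two claims adapt the corresponding steps of GHJ to the presence of ties.

\begin{claim}\label{c1}
$q^t$ is supported by waits that vanish on $A_t$. For $t\ge2$, $q^t\le q^{t-1}$ on $A_{t-1}$ and $|q^t|\ge|q^{t-1}|$.
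\end{claim}

\begin{proof}
The case $t=1$ is immediate. Let $t\ge2$. Let $b$ and $\tilde b$ be infinite on $A_{t-1}$, and equal to $p^{t-1}$ and $p^t$ respectively elsewhere. By induction, $q^{t-1}=c^\gamma(b)$. Off $A_{t-1}$ we have $p^{t-1}=q^{t-1}\le p^t$, so $b\le\tilde b$.

Put $\tilde q=c^\gamma(\tilde b)$. By \eqref{eq:mono}, $|\tilde q|\ge|q^{t-1}|$, and $\tilde q\le q^{t-1}\le p^t$ on $A_{t-1}$. Hence $\tilde q\le p^t$ everywhere. Waits supporting $\tilde q$ vanish on $A_{t-1}$ and wherever $\tilde q_z<p^t_z$. They therefore show that $\tilde q=c^\gamma(p^t)=q^t$, and they vanish on $A_t$.
\end{proof}

\begin{claim}\label{c2}
$(p^t,q^t)$ is part of a state in which $\tg=0$ on $A_t$.
\end{claim}

\begin{proof}
Take waits supporting $p^t$, and the waits of Claim \ref{c1}. If both are positive on $z=xy$, then $z\notin A_t$ and $q^t_z=p^t_z=a^0_z=\min\{n_x,\lambda m_y\}$. So almost all members of one of the two types choose $z$. Setting that type's wait on $z$ to zero keeps these choices optimal. Do this for each such segment.
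\end{proof}

\begin{claim}\label{c3}
If $a^t_z=q^t_z$, then $\sum_{k=t}^{t'}(p^k_z-q^k_z)=p^t_z-q^{t'}_z$ for all $t'\ge t$. Under the reset update, $a^t_z=q^t_z$ whenever $z$ has a rejection in round $t$. Under either update, a segment that ever has a rejection satisfies $a^t_z=q^t_z$ for all large $t$.
\end{claim}

\begin{proof}
If $a^t_z=q^t_z$, then $p^{t+1}_z=q^t_z=a^t_z$ by \eqref{eq:keep}. Either update then gives $a^{t+1}_z=q^{t+1}_z$. So the equality persists and the sum telescopes. The second assertion is the definition of the reset update.

Under the subtractive update, $a^t_z-q^t_z=a^{t-1}_z-p^t_z$. If this is always positive, then \eqref{eq:keep} shows that $p^t_z$ is nondecreasing. By Claim \ref{c1}, $q^t_z$ is nonincreasing after the first rejection. Rejections on $z$ then stay bounded away from zero, which is impossible because their sum is at most $a^0_z$.
\end{proof}

\underline{Part (i)}. By \eqref{eq:keep} and Claim \ref{c1}, $\rho_t=|p^t|-|q^t|$ is nonincreasing. Also $\sum_t\rho_t\le|a^0|\le|\Y|N$, which gives the bound on $\rho_t$. By \eqref{eq:keep}, $|p^{t+1}-q^t|=|p^{t+1}|-|q^t|\le\rho_t$, so $|p^{t+1}-p^t|\le2\rho_t$. Thus $p^t$ and $q^t$ have a common limit $\mu$, and
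\begin{equation}\label{eq:tail}
|p^t-\mu|\le2W_t,\qquad\text{where }W_t=\sum_{k\ge t}\rho_k.
\end{equation}
Pass to a convergent subsequence of the waits in Claim \ref{c2}. By Lemma \ref{lem:closed}, $\mu$ is part of an equilibrium. In this \emph{limit equilibrium}, $\tg=0$ on $A=\bigcup_tA_t$.

\underline{Part (ii)}. Let $\lambda$ and $C$ be as in Theorem \ref{thm:error}, with $C>1$. For large $t$, Claims \ref{c2} and \ref{c3} give
\[
W_t=\sum_{z\in A}(p^t_z-\mu_z)\le|p^t-\mu|\le C\rho_t.
\]
Hence $W_{t+1}=W_t-\rho_t\le(1-1/C)W_t$, and \eqref{eq:tail} concludes.

\underline{Part (iii)}. Constrained choice is continuous in finite caps and in $\lambda$, by Lemmas \ref{lem:choice} and \ref{lem:closed}. All quantities below are therefore Borel in $\lambda$.

Fix $\rho\in(0,N]$. Let $W(\rho)$ be the total mass rejected in rounds with $\rho_t\le\rho$. For a segment $z$, let $t$ be the first such round with a rejection on $z$, and let $L_z(\lambda)$ be the interval $(\mu_z,p^t_z)$. Let $L_z(\lambda)$ be empty if there is no such round. By Claim \ref{c3}, $W(\rho)$ is the sum of the lengths of these intervals.

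Suppose that $v\in L_z(\lambda)\cap L_z(\tilde\lambda)$, with $1\le\lambda<\tilde\lambda\le2$. Apply Lemma \ref{lem:states}(ii) to the state of round $t$ in market $\lambda$ and the limit equilibrium of market $\tilde\lambda$. Alternative (a) fails because $\tilde\mu_z<v<p^t_z$, and (b) fails because $\ttg_z=0$. So (c) gives $v\le\rho\tilde\lambda/(\tilde\lambda-\lambda)$, and hence $\tilde\lambda-\lambda\le2\rho/v$. The event $v\in L_z(\lambda)$ thus has probability at most $\min\{1,2\rho/(\delta v)\}$. Integrating over $v\in(0,N)$ and summing over segments,
\begin{equation}\label{eq:avg}
\mathbb E\,W(\rho)\le\frac{2d\rho}\delta\Big(1+\ln\frac N\rho\Big).
\end{equation}

Put $r_k=2^{-k}N$. Every round with $\rho_t>\epsilon$ has $\rho_t\in(r_k/2,r_k]$ for some $0\le k<K$. For given $k$, there are at most $2W(r_k)/r_k$ such rounds. By \eqref{eq:avg}, this has expectation at most $4d(k+1)/\delta$. Summing over $k$ gives the first bound. The second follows from \eqref{eq:tail} and \eqref{eq:avg} with $\rho=\epsilon$.

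\underline{Part (iv)}. Consider Example \ref{ex} with $\lambda\in(1,2)$, so that all initial caps equal $\lambda$. By induction, only the diagonal caps bind for passengers, with a common wait $s_t$ in round $t$. Each taxi type keeps its $d_2(s_t)$ off-diagonal offers and $\lambda-d_2(s_t)$ diagonal offers. Both updates therefore give $d_1(s_{t+1})=\lambda-d_2(s_t)$. With $s_0=0$, this reads
\begin{equation}\label{eq:rec}
e^{-s_{t-1}}-e^{-s_t}=2-\lambda-F(s_t)=\rho_t/2\qquad(t\ge1).
\end{equation}
The sequence $s_t$ is nondecreasing, and $F(s_t)\to2-\lambda$.

Let $F=1/2$ on $[1,2]$, and let $\lambda=3/2-h$ with $\epsilon/2<h<1/2$. Then $s_t$ eventually exceeds $2$. By \eqref{eq:rec}, each round with $s_t\ge1$ lowers $e^{-s_t}$ by at most $h$, and each round with $s_t\le2$ has $\rho_t\ge2h>\epsilon$. Hence $T_\epsilon\ge(e^{-1}-e^{-2})/h-1$. Taking $h=\epsilon$ gives the first lower bound, and integrating over $h$ gives the second.

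Finally, let $F$ be strictly increasing on $[0,\infty)$, with $F(s^*)=2-\lambda$ and $F'(s^*)=0$. The matching is unique by Theorem \ref{thm:cs}(iii). By \eqref{eq:rec}, $s_t<s^*$ for all $t$, and $s_t-s_{t-1}=o(s^*-s_t)$. So $(s^*-s_t)/(s^*-s_{t-1})\to1$, and the off-diagonal proposals $1-e^{-s_t}$ do not converge geometrically.\qed

\end{document}
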